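# Tame multiplicities and least conductors for local Galois representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-Archimedean local field and $\Sigma$ a complement to wild inertia in its inertia group $\mathcal I_F$. Bushnell and Henniart showed that no character of $\Sigma$ occurs more than $\operatorname{sw}(\sigma)$ times in a wildly ramified irreducible representation $\sigma$ of the Weil group. We list the representations of $\Sigma$ that are restrictions of irreducible representations of $\mathcal I_F$ and determine, for each one, the least positive Swan exponent with which it occurs. This gives the optimal form of their inequality and its cases of equality. We also compute the multiplicities from the ramification filtration.

**Contents.** 1. Introduction. 2. Preliminaries on ramification. 3. Restriction to a tame complement. 4. Conductors of primitive representations. 5. Induction in general position. 6. Proof of the main theorem.

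## 1. Introduction

**1.1.** Let $F$ be a non-Archimedean local field whose residue field is finite, of characteristic $p$. Let $\mathcal W_F\supset\mathcal I_F\supset\mathcal P_F$ be its Weil, inertia and wild inertia groups. All representations are smooth, complex and finite-dimensional.

Fix a closed complement $\Sigma$ of $\mathcal P_F$ in $\mathcal I_F$. It is procyclic and unique up to conjugacy. Write $m(\sigma)$ for the largest multiplicity of a character of $\Sigma$ in a representation $\sigma$. The Tame Multiplicity Theorem of Bushnell and Henniart [4] states that
$$m(\sigma)\le\operatorname{sw}(\sigma)\tag{1.1.1}$$
for irreducible representations of $\mathcal W_F$ with $\operatorname{sw}(\sigma)>0$. The essentially tame case and the case $\operatorname{sw}(\sigma)=1$ are due to Reeder [10]. We find the best lower bound for $\operatorname{sw}(\sigma)$ that the restriction of an irreducible representation of $\mathcal I_F$ to $\Sigma$ can give.

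The letters $a,a',t$ denote positive integers prime to $p$. Let $\Sigma^a$ be the subgroup of index $a$ in $\Sigma$, and $\boldsymbol\rho_a$ the regular representation of $\Sigma/\Sigma^a$. A *type* is a family $\mathbf n=(n_a)$ of powers of $p$, almost all equal to $1$, such that $n_a\equiv\pm1\pmod a$. Put $\epsilon_a=1$ if $n_a\equiv1\pmod a$ and $\epsilon_a=-1$ otherwise. The product
$$R(\mathbf n)=\prod_a\Big(\frac{n_a-\epsilon_a}{a}\,\boldsymbol\rho_a+\epsilon_a\Big),$$
taken in the representation ring, is a representation of dimension $n=\prod n_a$. It can equally be formed on the group $\Sigma^t\cong\Sigma$.

**Structure Theorem.** *Let $\sigma$ be an irreducible representation of $\mathcal I_F$, and $t$ the prime-to-$p$ part of its dimension. There is a unique type $\mathbf n$ such that*
$$\sigma|\Sigma\cong\operatorname{Ind}_{\Sigma^t}^{\Sigma}\big(\chi\otimes R(\mathbf n)\big)\tag{1.1.2}$$
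*for some character $\chi$ of $\Sigma^t$. In particular, $m(\sigma)=m(R(\mathbf n))$.*

We call $(t,\mathbf n)$ the *invariants* of $\sigma$. Formula (3.4.1) below computes $\mathbf n$ from the ramification filtration.

**1.2.** Let $d_a>1$ be the least power of $p$ congruent to $1$ modulo $a$. If $a\ge3$ and some power of $p$ is congruent to $-1$ modulo $a$, let $q_a$ be the least one. In that case $d_a=q_a^2$.

Fix $(t,\mathbf n)$ and set
$$A=\{a:n_a>1\},\qquad U=\{a:\epsilon_a=-1\},\qquad b=\min A,$$
with $b=\infty$ if $A$ is empty. Put $N_a=n_a/q_a$ for $a\in U$ and $N_a=n_a$ otherwise, so that $N_a$ is a power of $d_a$. Define
$$M=\prod_{a\in U}q_a,\qquad w=\sum_a\frac{N_a-1}{a}\prod_{a'<a}N_{a'}.$$
Let $t'$ be the greatest common divisor of $t$ and the integers $(d_a-1)/a$ with $N_a>1$.

Let $k=\overline{\mathbb F}_p$, and let $\mathcal X$ be the set of positive rational numbers that are $p$-adic units. For $U\ne\emptyset$, a *$U$-datum* $\Delta$ consists of:

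- a set $O=\bigcup_{a\in U}O_a\subset\mathbb Q/\mathbb Z$, where $O_a$ is one orbit, under multiplication by $p$, of elements of order $a$;
- a function $\kappa:O\to k^\times$ with $\kappa(p\xi)=\kappa(\xi)^p$ and $\kappa(-\xi)=-\kappa(\xi)$;
- a finite set $J\subset\mathcal X$ whose image in $\mathbb Q/\mathbb Z$ lies in $O$ and meets every $O_a$, and elements $c_x\in k^\times$ for $x\in J$.

Attach to $\Delta$ the formal series
$$\Phi_\Delta=\sum x\,\kappa(x)\,c_x\,c_y^{1/p^r}\,u^{x+y/p^r},\tag{1.2.1}$$
summed over $x,y\in J$ and $r\ge1$ with $p^rx+y\in\mathbb Z$. Let $\deg\Delta$ be its degree in $u$, and $\operatorname{per}\Delta$ the greatest common divisor of these integers $p^rx+y$. Call $\Delta$ *admissible* if $\deg\Delta>1$ or if $\operatorname{per}\Delta$ is prime to $t'$.

Finally, let $\varsigma$ be the least number greater than $1/b$ that is either an integer or the degree of an admissible $U$-datum.

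**Least Conductor Theorem.** *For every $F$, $t$, $\mathbf n$ and $\chi$, there are wildly ramified irreducible representations of $\mathcal I_F$ satisfying (1.1.2). The least of their Swan exponents is*
$$S(t,\mathbf n)=M(w+\varsigma).$$

**Corollary.** *One has $m(R(\mathbf n))\le S(t,\mathbf n)$. Equality holds if and only if*

(a) *$1\notin A$ and $A$ is totally ordered by divisibility, and*

(b) *either $U=\emptyset$, or $U=\{b\}$ and $(q_b+1)/b$ is prime to $t'$.*

Let $\tilde\sigma$ be a wildly ramified irreducible representation of $\mathcal W_F$. Its restriction to $\mathcal I_F$ has, say, $f$ irreducible components. They are conjugate and have common invariants $(t,\mathbf n)$. Thus (1.1.1) is refined to
$$m(\tilde\sigma)\le f\,m(R(\mathbf n))\le f\,S(t,\mathbf n)\le\operatorname{sw}(\tilde\sigma).$$
Equality holds in (1.1.1) exactly when (a) and (b) hold, $\operatorname{sw}(\tilde\sigma)=fS(t,\mathbf n)$, and one character of $\Sigma$ has maximal multiplicity in all $f$ components. Every irreducible representation of $\mathcal I_F$ occurs in some $\tilde\sigma$, so the last inequality is attained for all $F$ and $(t,\mathbf n)$. We do not prescribe $f$.

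*Remarks.*

1. If $n>1$ and (b) holds, then
$$S(t,\mathbf n)=\Big\lceil\frac{n_b+1}{b}\Big\rceil+\sum_{a>b}\frac{n_a-1}{a}\prod_{a'<a}n_{a'}.\tag{1.2.2}$$
A numerical description of $\varsigma$ for $b\notin U$, $t'=1$ is given in 6.6. In the remaining cases its definition is a finite problem in elimination theory (4.1), for which we do not claim a closed formula.
2. The gain over (1.1.1) is unbounded. For $p=2$ and $q$ a power of $4$ greater than $1$, there is a type of dimension $q^2$ with $m=2$ and $S=q+3$ (6.6).

**1.3.** The restriction of a primitive representation to $\Sigma$ was computed in [4], using Koch's classification [9] and Glauberman's character correspondence. We use that computation, but not (1.1.1). The Structure Theorem follows by inducing along a tower of minimal extensions. To make the conductor small, one orders this tower correctly and takes the primitive representation at its top as small as possible.

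For primitive representations, the lower bounds of [7] and [4] do not suffice here: we need the exact conductor. It is given by $\deg\Delta$. Series of the shape (1.2.1) come from Abrashkin's description of the ramification filtration in nilpotency class less than $p$ [2]; see also [6] for extensions of degree $p^3$. We give a direct proof that includes $p=2$. It detects the slope by deforming the coordinate, an idea from the work of Abbes and Saito [1].

To attain the bound, we choose the tower in general position, so that the induced representation stays irreducible. Deligne's theory of close fields [5] then handles characteristic zero.

**1.4.** Section 2 collects the ramification theory we need, and section 3 proves the Structure Theorem. Section 4 computes the conductors of the relevant primitive representations. Section 5 contains the general position argument. The Least Conductor Theorem and its corollary are proved in section 6.

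## 2. Preliminaries on ramification

**2.1.** From now on, a *field* is complete for a discrete valuation, with residue field $k$. We replace $F$ by the completion of its maximal unramified extension. The absolute Galois group of a field $K$ is $\mathcal I_K$, with wild inertia $\mathcal P_K$ and upper ramification groups $\mathcal I_K^x$. Automorphisms of fields are continuous and trivial on $k$. They act on classes of representations by transport of structure, written $\pi\mapsto\pi^g$.

We use the following standard facts [11]. If $G$ is a finite Galois group over $K$ and $j\ge1$, then $G_j/G_{j+1}$ is central in $G_1/G_{j+1}$. It embeds in $k$, with $G/G_1$ acting by $\theta^j$ for a fixed faithful character $\theta:G/G_1\to k^\times$.

The *slope* $\operatorname{sl}(\pi)$ is the least $x\ge0$ such that $\pi$ is trivial on $\mathcal I_K^{x+}$. If $\pi$ is irreducible, the integer $\operatorname{sw}(\pi)$ equals $\operatorname{sl}(\pi)\dim\pi$. Restriction to a tame extension of degree $e$ multiplies slopes by $e$. With $w_{L/K}=\operatorname{sw}(\operatorname{Ind}_{L/K}1)$, one has
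$$\operatorname{sw}(\operatorname{Ind}_{L/K}\pi)=\operatorname{sw}(\pi)+w_{L/K}\dim\pi.\tag{2.1.1}$$
Since $\mathcal I_K$ has cohomological dimension at most one ([12] II 3.3), its projective representations lift to linear ones.

**2.2.** Call $\pi$ *totally wild* if $\pi|\mathcal P_K$ is irreducible. Write $\pi\sim\pi'$ if the restrictions to $\mathcal P_K$ are isomorphic. For totally wild representations, this means that they differ by a tame character.

If $\pi$ is totally wild of slope $x>0$, then $\mathcal I_K^x$ acts by scalars, by 2.1. Only finitely many characters of $\mathcal P_K$ fix $\pi|\mathcal P_K$ under twisting, since each occurs in $\operatorname{End}\pi$.

Let $\sigma$ be an irreducible representation of $\mathcal I_F$. As $\mathcal I_F/\mathcal P_F$ is procyclic, Clifford theory gives $\sigma=\operatorname{Ind}_{T/F}\sigma_0$. Here $T/F$ is tame of degree $t$, the representation $\sigma_0$ is totally wild, and $\mathcal I_T=\Sigma^t\mathcal P_F$ is the stabilizer of $\sigma_0|\mathcal P_F$. Thus
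$$\operatorname{sw}(\sigma)=\operatorname{sw}(\sigma_0),\qquad \sigma|\Sigma=\operatorname{Ind}_{\Sigma^t}^{\Sigma}(\sigma_0|\Sigma^t).\tag{2.2.1}$$

**2.3.** Let $\operatorname{Tr}_eK$ consist of the ring $\mathfrak o_K/\mathfrak p_K^e$, the module $\mathfrak p_K/\mathfrak p_K^{e+1}$, and the natural map from the module to the ring. By Deligne's theorem [5], an isomorphism $\operatorname{Tr}_eK\cong\operatorname{Tr}_eK'$ induces an isomorphism $\mathcal I_K/\mathcal I_K^e\cong\mathcal I_{K'}/\mathcal I_{K'}^e$. This preserves the upper numbering and, up to inner automorphisms, is canonical and functorial.

If $p\in\mathfrak p_K^e$, a choice of prime element identifies $\operatorname{Tr}_eK$ with $\operatorname{Tr}_ek((1/u))$. Representations of slope less than $e$ can then be *transferred* between $K$ and $k((1/u))$. One may always take $e=1$.

**2.4.** The slope controls how automorphisms move a representation.

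**Lemma.** *Let $L/L'$ be a Galois $p$-extension with group $H$ and a single ramification jump $j$. Let $\pi$ be an irreducible representation of $\mathcal I_L$.*

1. *If $\operatorname{sl}(\pi)<j$, then $H$ fixes $\pi$.*
2. *If $\operatorname{sl}(\pi)>j$, then $\operatorname{Ind}_{L/L'}\pi$ has length at most $l=\operatorname{sw}(\pi)-j\dim\pi$. The stabilizer of $\pi$ in $H$ has order at most $l^2$.*

*Proof.* We have $\mathcal I_L/\mathcal I_L^j=\mathcal I_{L'}/\mathcal I_{L'}^j$ and $\mathcal I_L^{j+}=\mathcal I_{L'}^{j+}$. The first equality gives (1). In (2), the second shows that every component of $\operatorname{Ind}\pi$ has slope greater than $j$, so contributes at least $1$ to $\operatorname{sw}-j\dim$. The total is $l$, because $w_{L/L'}=j(|H|-1)$. The order of the stabilizer is the dimension of the commuting algebra of $\operatorname{Ind}\pi$, which is at most $l^2$. ∎

For $L=k((1/z))$ and $j\ge1$ prime to $p$, the additive group $k$ acts on $L$ by
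$$g_h:z\longmapsto z(1+hz^{-j})^{1/j}.\tag{2.4.1}$$
Each non-trivial finite subgroup has the single jump $j$.

**Corollary.** *Let $\pi$ be a totally wild representation of $\mathcal I_L$. The group $\{h\in k:\pi^{g_h}\sim\pi\}$ equals $k$ if $\operatorname{sl}(\pi)<j$, and is finite if $\operatorname{sl}(\pi)>j$.*

*Proof.* Suppose $\pi^{g_h}\cong\pi\otimes\chi$ with $\chi$ tame. As $g_h$ fixes $\chi$ and $g_h^p=1$, we get $\pi\cong\pi\otimes\chi^p$. Schur's lemma on $\mathcal P_L$ gives $\chi^p=1$, so $\chi=1$. Now apply the lemma to the finite subgroups of $k$. ∎

## 3. Restriction to a tame complement

**3.1.** A *step* is a separable extension $K/K'$, of degree a power of $p$ greater than $1$, with no proper intermediate field.

**Lemma 1.** *The normal closure of a step $K/K'$ has Galois group $C\ltimes W$. Here $C$ is cyclic of order $a$ prime to $p$, with fixed field $K$, and $W$ is a faithful irreducible $\mathbb F_pC$-module. There is one positive upper jump $y$, and its denominator is $a$. One has $[K:K']=d_a$ and $w_{K/K'}=(d_a-1)y$.*

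*Proof.* The Galois group acts faithfully and primitively on the embeddings of $K$. Its last non-trivial ramification group $W$ is abelian and normal, hence simply transitive and equal to its own centralizer. Being central in wild inertia, $W$ is the whole wild inertia group. Primitivity makes $W$ irreducible, so $|W|=d_a$.

If $j$ is the lower jump, then $\theta^j$ is faithful and $y=j/a$. The permutation representation restricts to the regular representation of $W$, which gives $w_{K/K'}$. ∎

We call $a$ the *order* and $y$ the *jump* of the step.

**Lemma 2.** *Let $\pi$ be a representation of $\mathcal I_K$ such that $\pi'=\operatorname{Ind}_{K/K'}\pi$ is totally wild. Then $\pi$ is totally wild and $\operatorname{sl}(\pi)>\operatorname{sl}(\pi')>y$. If $\Sigma$ is a tame complement in $\mathcal I_K$, and hence in $\mathcal I_{K'}$, then*
$$\pi'|\Sigma\cong(\pi|\Sigma)\otimes\Big(\frac{d_a-1}{a}\boldsymbol\rho_a+1\Big).$$

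*Proof.* The restriction $\pi'|\mathcal P_{K'}$ is induced from $\pi|\mathcal P_K$, so $\pi$ is totally wild. The group $\mathcal I_{K'}^y$ permutes the summands of the induced representation non-trivially. It does not act by scalars, so $\operatorname{sl}(\pi')>y$. By (2.1.1), $\operatorname{sl}(\pi)-y=d_a(\operatorname{sl}(\pi')-y)$.

Let $s\in\Sigma$. If $s\notin\Sigma^a$, it fixes only the trivial coset of $\mathcal I_K$, so $\operatorname{tr}\pi'(s)=\operatorname{tr}\pi(s)$. If $s\in\Sigma^a$, it acts trivially on $W=\mathcal P_{K'}/\mathcal P_K$. By coprime action, each coset has a representative commuting with $s$. Hence $\operatorname{tr}\pi'(s)=d_a\operatorname{tr}\pi(s)$. ∎

**3.2.** Let $\tau$ be a *primitive* representation of $\mathcal I_K$: irreducible, of dimension greater than one, and not properly induced. It is totally wild. Let $V$ be the image of $\mathcal P_K$ in the associated projective representation, and $\Sigma$ a tame complement in $\mathcal I_K$.

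We quote the following from [4] 3.1, 3.2 and 4.2–4.4. Those results apply because $\tau$ factors through the Galois group of a totally ramified extension of locally compact fields.

**Proposition.** *The group $V$ is elementary abelian and its commutator pairing is nondegenerate. It is an orthogonal sum of irreducible $\mathbb F_p\Sigma$-modules $V_x$, one for each upper ramification jump $x$ of $V$. The denominator $a$ of $x$ is prime to $p$, the kernel of $\Sigma$ on $V_x$ is $\Sigma^a$, the number $q_a$ is defined, and $|V_x|=q_a^2$.*

*If $\ell(a)$ is the number of jumps with denominator $a$, then $\tau|\Sigma$ is a twist of $R\big((q_a^{\ell(a)})_a\big)$ by a character.*

By 2.2, all these jumps are less than $\operatorname{sl}(\tau)$.

**3.3.** We prove the Structure Theorem. If $s$ generates $\Sigma$ and $c\ge1$, then
$$\operatorname{tr}R(\mathbf n)(s^c)=\prod_{a\mid c}n_a\prod_{a\nmid c}\epsilon_a.\tag{3.3.1}$$
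Hence $R(\mathbf n\mathbf n')=R(\mathbf n)\otimes R(\mathbf n')$. By Möbius inversion, the absolute value of the character determines $\mathbf n$. Restricting (1.1.2) to $\Sigma^t$ therefore gives uniqueness.

For existence, take $\sigma_0$ as in 2.2 and write
$$\sigma_0=\operatorname{Ind}_{K/T}\tau,\qquad T=K_0\subset K_1\subset\dots\subset K_v=K,\tag{3.3.2}$$
where $\tau$ is primitive or a character, and each $K_i/K_{i-1}$ is a step. After conjugation, $\Sigma^t\subset\mathcal I_K$. Let $N_a'$ be the product of the degrees of the steps of order $a$. By 3.1 Lemma 2, 3.2 and (2.2.1), formula (1.1.2) holds with
$$n_a=N_a'\,q_a^{\ell(a)}.\tag{3.3.3}$$
The second factor is read as $1$ when $\ell(a)=0$. Frobenius reciprocity gives $m(\sigma)=m(R(\mathbf n))$. ∎

**3.4.** For rational $x>0$, let $a(x)$ be the prime-to-$p$ part of its denominator. For a totally wild representation $\pi$ of $\mathcal I_K$, put $D(x)=\dim\operatorname{End}_{\mathcal I_K^x}\pi$, and define $D(x+)$ likewise. Up to the factor $(\dim\pi)^2$, these are the one-sided derivatives of the decomposition function of [3] 3.1.

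**Theorem.** *The type of a totally wild representation is given by*
$$n_a^2=\prod_{a(x)=a}\frac{D(x+)}{D(x)}.\tag{3.4.1}$$

*Proof.* Let $G=\pi(\mathcal I_K)$, $P=G_1$ and $e=(G:P)$. Let $x>0$ be an upper jump of $G$, corresponding to the lower jump $j$. Then
$$e|P|x=\sum_{i=1}^j|G_i|=j|G_j|+\sum_{i=1}^{j-1}i\,(|G_i|-|G_{i+1}|).$$
The order of $\theta^i$ divides $(G_i:G_{i+1})-1$, so $e$ divides each term of the last sum. Thus $|P|x\equiv|G_j|j/e\pmod{\mathbb Z}$, and $\theta^j$ has order $a(x)$.

Let $s$ generate a complement of $P$, and put $g=s^c$ and $Q=G^x$. We have
$$\operatorname{End}_{G^{x+}}\pi=\bigoplus_\eta B_\eta,\qquad B_\eta=\operatorname{Hom}_Q(\eta\otimes\pi,\pi),$$
where $\eta$ runs over the characters of $Q/G^{x+}$. If $a(x)\nmid c$, then $g$ fixes no $\eta\ne1$. Its trace on the sum then equals its trace on $B_1=\operatorname{End}_Q\pi$.

Suppose $a(x)\mid c$. Every $\eta$ is now fixed by $g$, as well as by $P$. The components of $\pi|Q$ form one $P$-orbit $\Omega$. So either $B_\eta=0$, or $\eta\Omega=\Omega$ and $\dim B_\eta=\dim B_1$. Assume the latter.

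Only the $g$-fixed elements $\vartheta\in\Omega$ contribute to the trace of $g$ on $B_\eta$. Each has a unique extension $\hat\vartheta$ to $\langle g\rangle Q$ with $\det\hat\vartheta(g)=1$ ([8] 13.3). Write its isotypic space as $\hat\vartheta\otimes C_\vartheta$, for a representation $C_\vartheta$ of $\langle g\rangle$. By Glauberman's lemma ([8] 13.9), the centralizer of $g$ in $P$ is transitive on the $g$-fixed elements of $\Omega$. So all the $C_\vartheta$ are isomorphic.

Extend $\eta$ by $\eta(g)=1$. Then $\widehat{\eta\vartheta}=\eta\hat\vartheta$, and
$$\operatorname{tr}(g\,|\,B_\eta)=\sum_\vartheta\operatorname{tr}\big(g\,|\operatorname{Hom}(C_\vartheta,C_{\eta\vartheta})\big)=\operatorname{tr}(g\,|\,B_1).$$
Passing the jump $x$ therefore multiplies the trace by $D(x+)/D(x)$.

Starting from $\operatorname{End}_P\pi=\mathbb C$, we obtain $|\operatorname{tr}\pi(s^c)|^2=\prod_{a(x)\mid c}D(x+)/D(x)$. Comparison with (3.3.1) gives the result. ∎

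**Corollary.** *If $\pi$ and $\pi'$ are totally wild and their types have disjoint supports $A$, $A'$, then $\pi\otimes\pi'$ is totally wild.*

*Proof.* By (3.4.1), $\operatorname{End}\pi$ and $\operatorname{End}\pi'$ have no positive slope in common. The space of $\mathcal P_K$-fixed vectors in their tensor product is thus one-dimensional. ∎

## 4. Conductors of primitive representations

In this section $K=k((1/u))$, with tame complement $\Sigma$, and $U\ne\emptyset$. Let $\mathbf q$ be the type with entries $q_a$ for $a\in U$ and $1$ elsewhere.

**4.1.** Let $\Delta$ be a $U$-datum, $x_\infty=\max J$, and $a$ the denominator of $x_\infty$. The exponent $x+y/p^r$ in (1.2.1) has $p$-adic valuation $-r$. Consequently $(1+1/q_a)x_\infty$ arises from exactly one term and cannot cancel. Only finitely many terms have larger exponent. So $\deg\Delta$ exists, and
$$(1+1/q_a)\,x_\infty\le\deg\Delta\le(1+1/p)\,x_\infty,\qquad \deg\Delta\notin\mathbb Z_{(p)}.\tag{4.1.1}$$
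The first inequality is an equality when $J=\{x_\infty\}$.

A function $\kappa$ exists for every $O$: on $O_a$, it amounts to a nonzero solution of $\kappa^{q_a}=-\kappa$. In particular there is a datum $\Delta_0$ with $J=\{1/a:a\in U\}$, and $\deg\Delta_0\le1/2$.

Since $\varsigma\le2$, only the finitely many sets $J\subset(0,2)$ matter in its definition. For each of them, $\deg\Delta$ is decided by the vanishing of finitely many coefficients of (1.2.1). Thus $\varsigma$ is effectively computable.

**4.2.** Write $\mathcal L(f)$ for the Artin–Schreier character defined by $f$. It is trivial if $\deg f\le0$, and the relation $\mathcal L(f^p)=\mathcal L(f)$ defines it for purely inseparable $f$ as well. Choose compatible roots $u^x$, $x\in\mathbb Z_{(p)}$. Then
$$\operatorname{Hom}(\mathcal P_K,\mathbb F_p)=\mathcal A:=\bigoplus_{x\in\mathcal X}ku^x,$$
with slope corresponding to degree. The group $\Sigma$ acts on $ku^x$ by a character $\theta^x$, which determines, and is determined by, the class of $x$ modulo $\mathbb Z$.

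Let $\tau$ be totally wild, and suppose that the projective image $V$ of $\mathcal P_K$ is elementary abelian. Put $X=\operatorname{Hom}(V,\mathbb F_p)\subset\mathcal A$. The commutator pairing is a nondegenerate, $\Sigma$-invariant, alternating tensor
$$\omega_\tau\in X\otimes X\subset\mathcal A\otimes_{\mathbb F_p}\mathcal A.$$

**Lemma 1.** *The tensor $\omega_\tau$ determines $\tau$ up to twisting by a character of $\mathcal I_K$. Every nondegenerate invariant alternating tensor on a finite $\Sigma$-stable subgroup $X\subset\mathcal A$ arises in this way.*

*Proof.* A twisted complex group algebra of $V$ is determined by its commutator pairing, and is a matrix algebra when the pairing is nondegenerate. So if $\omega_\tau=\omega_{\tau'}$, the characters $\eta$ of $\mathcal P_K$ with $\tau'|\mathcal P_K\cong\eta\otimes\tau|\mathcal P_K$ form a non-empty $\Sigma$-stable coset of $X$. As $\Sigma$ has no first cohomology in a $p$-primary module, this coset has a fixed point. A fixed character extends to $\mathcal I_K$, and the first assertion follows from 2.2.

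For the second, the automorphisms of the twisted group algebra that permute its homogeneous lines form an extension of $\operatorname{Sp}(V)$ by $V$. By the Schur–Zassenhaus theorem, the action of $\Sigma$ lifts to this extension. We obtain a projective representation of $\Sigma\ltimes V$, hence of $\mathcal I_K$, and it lifts by 2.1. ∎

Given $\Delta$, let $B$ be the space of functions $\alpha:O\to k$ with $\alpha(p\xi)=\alpha(\xi)^p$. Let $\Sigma$ act on the value at $\xi$ through $\theta^\xi$. Embed $B$ in $\mathcal A$ by
$$\alpha\longmapsto\sum_{x\in J}\alpha(x)c_xu^x.\tag{4.2.1}$$
Identify $B\otimes B$ with the Frobenius-equivariant functions on $O\times O$. Let $\omega_\Delta\in\mathcal A\otimes\mathcal A$ be the image of the function whose value at $(\xi,\xi')$ is $\kappa(\xi)$ if $\xi+\xi'=0$, and $0$ otherwise. This function is a nondegenerate invariant alternating tensor on $B$. Say that $\tau$ *belongs to* $\Delta$ if $\omega_\tau=\omega_\Delta$.

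For $\zeta\in k^\times$, write $\tau^\zeta$ for the transform of $\tau$ by $u\mapsto\zeta u$.

**Lemma 2.**

1. *Every primitive representation of type $\mathbf q$ belongs to a $U$-datum.*
2. *If $\tau$ belongs to $\Delta$, then it has type $\mathbf q$. Moreover, $\tau^\zeta$ is a twist of $\tau$ by a character if and only if $\zeta^{\operatorname{per}\Delta}=1$.*

*Proof.* (1) By 3.2, $X$ is isomorphic to $B$ for a suitable $O$. The evaluations at points of $O$ form a $k$-basis of $\operatorname{Hom}_{\mathbb F_p}(B,k)$, and they are eigenvectors for distinct characters of $\Sigma$. So every equivariant embedding $B\to\mathcal A$ has the form (4.2.1). An invariant tensor is supported on $\xi+\xi'=0$. If it is alternating and nondegenerate, it is given by a function $\kappa$ as in 1.2.

(2) On $\mathcal P_K$, the representation $\operatorname{End}\tau$ is the sum of the characters in $X$. The part of $X$ coming from $O_a$ has $q_a^2$ elements, and its nonzero elements have a common degree with denominator $a$. The type is therefore $\mathbf q$, by (3.4.1).

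An element of $k\otimes_{\mathbb F_p}k$ is determined by its images under the maps $\lambda\otimes\mu\mapsto\lambda^{p^r}\mu$, $r\ge1$. For the $(x,y)$-component of $\omega_\Delta$, the image is $(\kappa(x)c_x)^{p^r}c_y$ if $p^rx+y\in\mathbb Z$, and is zero otherwise. The substitution $u\mapsto\zeta u$ multiplies each nonzero image by $\zeta^{p^rx+y}$. Now apply Lemma 1. ∎

**4.3.** We can now compute the slope.

**Theorem.** *There is a representation $\tau_\Delta$ belonging to $\Delta$ whose slope is $\deg\Delta$. Any representation belonging to $\Delta$ has slope equal to $\deg\Delta$ or to a larger integer.*

*Proof.* Let $\tau$ belong to $\Delta$. Choose a basis $f_i,f_i'$ of $X$ with $\omega_\Delta=\sum_i(f_i\otimes f_i'-f_i'\otimes f_i)$. Take a tame extension $L/K$ containing the $u^x$, $x\in J$. Throughout the proof, slopes are measured in the numbering of $K$ and degrees in $u$.

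Let $E/L$ be generated by elements $Y_i$ with $Y_i^p-Y_i=f_i$, and put
$$\tau_1=\operatorname{Ind}_{E/L}\mathcal L\Big(\sum_iY_if_i'\Big).$$
To identify its tensor, take $Y_i'^p-Y_i'=f_i'$ and $Z^p-Z=\sum Y_if_i'$. Galois elements act by
$$Y_i\mapsto Y_i+m_i,\qquad Y_i'\mapsto Y_i'+m_i',\qquad Z\mapsto Z+\sum m_iY_i'+m,$$
with coefficients in $\mathbb F_p$. This is the Heisenberg group law. So $\tau_1$ is totally wild with tensor $\pm\omega_\Delta$, and $\tau|\mathcal I_L$ is a twist of $\tau_1$ or of its contragredient.

Let $\gamma\in\mathcal X$ satisfy $\gamma>x_\infty$. Enlarge $L$ tamely so that it contains $u^\gamma$, and consider the automorphisms (2.4.1) given by
$$g=g_h:\ u^x\longmapsto u^x(1+hu^{-\gamma})^{x/\gamma}.$$
With $\partial=u\,d/du$, we have
$$\beta_i:=gf_i-f_i=(h/\gamma)u^{-\gamma}\partial f_i+O(u^{x_\infty-2\gamma}).$$
This has negative degree, so $\delta_i=-\sum_{r\ge0}\beta_i^{p^r}$ converges and $\delta_i^p-\delta_i=\beta_i$. Define $\beta_i'$ and $\delta_i'$ in the same way, and extend $g$ to $E$ by $gY_i=Y_i+\delta_i$.

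Modulo Artin–Schreier coboundaries in $E$, we have $\delta_i\beta_i'\equiv0$ and
$$Y_i\beta_i'\equiv(Y_i-Y_i^p)\delta_i'^p=-f_i\delta_i'^p.$$
Thus $\tau_1^g\cong\tau_1\otimes\mathcal L\big(\sum_i(\delta_if_i'-\delta_i'^pf_i)\big)$. Expand $\delta_i$ and $\delta_i'$, replace each term $\beta^{p^r}f$ by its $p^r$-th root, and discard terms of non-positive degree. The error term in $\beta$ contributes degree at most $2x_\infty-2\gamma<0$. By the definition of $\omega_\Delta$,
$$\sum_{r\ge1}\sum_i\big(\partial f_i\cdot f_i'^{\,1/p^r}-\partial f_i'\cdot f_i^{1/p^r}\big)=\Phi_\Delta.$$
We obtain
$$\tau_1^g\cong\tau_1\otimes\mathcal L\big(-(h/\gamma)u^{-\gamma}(\Phi_0+\Phi_\Delta)\big),\qquad\Phi_0=\sum_i\partial f_i\cdot f_i',$$
where only the finitely many terms of positive degree are retained.

A twist removes $\Phi_0$. Each of its monomials can be written $xc^{p^l}u^{p^lx}$, with $x\in\mathcal X$, $c\in k$, $l\ge0$ and $p^lx\le2x_\infty$. Let $\eta$ be the Artin–Schreier–Witt character of the Teichmüller vector $[cu^x]$ of length $l+1$. Write $gu^x=u^x(1+\beta)$. Ghost components show that every coordinate of $[1+\beta]-1$ is $\beta+O(\beta^2)$. Since $p^lx<2\gamma$, only the last coordinate of $[cu^x]([1+\beta]-1)$ can have positive degree, and
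$$\eta^g/\eta=\mathcal L\big((h/\gamma)u^{-\gamma}xc^{p^l}u^{p^lx}\big).$$
The product of these characters does not depend on $\gamma$ or $h$. Twisting $\tau_1$ by it gives $\tau_2$ with
$$\tau_2^{g_h}\cong\tau_2\otimes\mathcal L\big(-(h/\gamma)u^{-\gamma}\Phi_\Delta\big).\tag{4.3.1}$$

If $\gamma>\deg\Delta$, all $g_h$ fix $\tau_2$, so $\operatorname{sl}(\tau_2)\le\gamma$ by 2.4 Corollary. If $\gamma<\deg\Delta$, some coordinate in $\mathcal A$ of the character in (4.3.1) is a nonzero additive polynomial in a $p$-power root of $h$. The character therefore takes infinitely many values as $h$ varies. By 2.2, some $g_h$ moves $\tau_2|\mathcal P_K$, so $\operatorname{sl}(\tau_2)\ge\gamma$. As $\mathcal X$ is dense in the positive reals and $\deg\Delta>x_\infty$, we conclude that $\operatorname{sl}(\tau_2)=\deg\Delta$.

It remains to descend the twist to $K$. The characters $\eta$ of $\mathcal P_K$ for which $\eta\otimes\tau|\mathcal P_K$ has slope at most $\deg\Delta$ form a non-empty $\Sigma$-stable coset. As in 4.2 Lemma 1, one of them extends to $\mathcal I_K$. Let $\tau_\Delta$ be the resulting twist of $\tau$.

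Over $L$, it differs from $\tau_2$ or its contragredient by a character of slope at most $\deg\Delta$. That slope lies in $\mathbb Z_{(p)}$, so it is strictly less than $\deg\Delta$ by (4.1.1). Hence $\operatorname{sl}(\tau_\Delta)=\deg\Delta$. The last assertion follows because characters of $\mathcal I_K$ have integral slope. ∎

## 5. Induction in general position

**5.1.** Fix $t$. For a totally wild representation $\pi$ over $K=k((1/u))$, let $\operatorname{Sym}_u(\pi)$ be the group of $\zeta\in\mu_t(k)$ such that $\pi^\zeta\sim\pi$.

**Proposition.** *If $\operatorname{sl}(\pi)>1/a$, there is a subfield $K'=k((1/u'))$ of $K$ such that:*

1. *$K/K'$ is a step of order $a$ and jump $1/a$;*
2. *$\pi'=\operatorname{Ind}_{K/K'}\pi$ is totally wild;*
3. *every $\zeta\in\operatorname{Sym}_{u'}(\pi')$ lies in $\operatorname{Sym}_u(\pi)$ and satisfies $\zeta^{(d_a-1)/a}=1$.*

*Proof.* Put $d=d_a$ and $L=k((1/z))$, where $z^a=u$. For $\lambda\in k^\times$, set
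$$z'=(z/\lambda)^d-z/\lambda,\qquad u'=z'^a,\qquad L'=k((1/z')).$$
The group $\mu_a\ltimes\lambda\mathbb F_d$ acts on $L$ by affine substitutions in $z$, with fixed field $K'$. Translations have lower jump $1$, so (1) holds. Also $\pi'_{L'}=\operatorname{Ind}_{L/L'}\pi_L$, where subscripts denote restriction.

Let $g_h$ be the translation $z\mapsto z+h$, and consider the group
$$\Gamma=\{(h,c)\in k^2:\pi_L^{g_h}\sim\pi_L\otimes\mathcal L(cz)\}.$$
Since $\operatorname{sl}(\pi_L)>1$, it meets both axes in finite sets, by 2.2 and 2.4 Corollary. Mackey's criterion now gives (2) for all but finitely many $\lambda$.

For (3), fix $\xi\in\mu_{at}$ and put $\zeta=\xi^a$. If $\zeta\in\operatorname{Sym}_{u'}(\pi')$, then $z'\mapsto\xi z'$ fixes $\pi'_{L'}$ up to $\sim$. We examine the values of $\lambda$ for which this happens.

*First suppose $\xi\in\mathbb F_d$.* Then $\zeta^{(d-1)/a}=1$, and $z\mapsto\xi z$ extends $z'\mapsto\xi z'$. So $\pi_L^\xi\sim\pi_L^{g_h}$ for some $h\in\lambda\mathbb F_d$. Only finitely many $h\in k$ satisfy this relation. Outside a finite set of $\lambda$, we must have $h=0$, and then $\zeta\in\operatorname{Sym}_u(\pi)$.

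*Now suppose $\xi\notin\mathbb F_d$.* The character $\mathcal L(z')$ is trivial over $L$, so twisting by it fixes $\pi'_{L'}$. Therefore twisting by $\mathcal L(\xi z')$ fixes $\pi'_{L'}$ up to $\sim$. Over $L$, this character is $\mathcal L(\beta z/\lambda)$ with $\beta=\xi^{1/d}-\xi\ne0$. Hence
$$(h\lambda,\ \beta/\lambda)\in\Gamma\tag{5.1.1}$$
for some $h\in\mathbb F_d$.

For $h=0$, this allows only finitely many $\lambda$. Fix $h\ne0$ and a large finite field $\mathbb F$ containing $\mathbb F_d$ and $\mu_{at}$. Let $\Lambda$ be the set of $\lambda\in\mathbb F^\times$ satisfying (5.1.1). The sum of the points attached to $\lambda_1,\lambda_2\in\Lambda$ lies in $\Gamma\cap\mathbb F^2$. Unless $\lambda_1+\lambda_2=0$, it determines both $\lambda_1+\lambda_2$ and $\lambda_1\lambda_2$. Thus
$$|\Lambda|^2-|\Lambda|\le2\,|\Gamma\cap\mathbb F^2|\le2\,|\mathbb F|\cdot|\Gamma\cap(0\times k)|,$$
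and $|\Lambda|=O(|\mathbb F|^{1/2})$.

There are finitely many pairs $(\xi,h)$. When $\mathbb F$ is large enough, some $\lambda\in\mathbb F^\times$ avoids all the exceptional sets. ∎

## 6. Proof of the main theorem

We use the notation of 1.2 and write $S=S(t,\mathbf n)$. Twisting by tame characters changes $\chi$ arbitrarily, so only $(t,\mathbf n)$ matters. If $U=\emptyset$, let $\mathbf q$ be the trivial type and $\tau_{\Delta_0}$ the trivial character.

**6.1.** For $y>0$, put
$$\nu(y)=M\prod_{a\le1/y}N_a=n\Big/\prod_{a>1/y}N_a.$$
Thus $M\le\nu\le n$, and $\nu(y)=M$ for $y>1/b$. Integrating the telescoping identity
$$\prod_{a\le1/y}N_a-1=\sum_{a\le1/y}(N_a-1)\prod_{a'<a}N_{a'}$$
gives
$$M(w+x)=\int_0^x\nu(y)\,dy\qquad(x\ge1/b).\tag{6.1.1}$$
If $b\ne1$, then $\varsigma\le1$ and $S\le n$. If $b=1$, then $\varsigma\le2$ and $S\le n+M\le3n/2$.

**6.2.** We begin with the lower bound.

**Proposition.** *A wildly ramified irreducible representation $\sigma$ with invariants $(t,\mathbf n)$ satisfies $\operatorname{sw}(\sigma)\ge S$.*

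*Proof.* Suppose $\operatorname{sw}(\sigma)<S$. If $b\ne1$, then $\operatorname{sl}(\sigma)<1$. In that case we assume, by 2.3, that $F$ has characteristic $p$.

Take a presentation (3.3.2). Let the $i$-th step have order $a_i$ and jump $y_i$, and put $\varsigma'=\operatorname{sl}(\tau)$ and $M'=\dim\tau$. By 3.1 and 3.2, $\varsigma'$ exceeds all the $y_i$ and all the jumps of $V$. Each element of $A$ is the denominator of one of these numbers, so $\varsigma'>1/b$. When $A$ is empty, this holds because $\sigma$ is wildly ramified.

By (2.1.1),
$$\operatorname{sw}(\sigma)=M'(w_{K/T}+\varsigma'),\qquad w_{K/T}=\sum_i(d_{a_i}-1)\,y_i\prod_{l>i}d_{a_l}.$$
Replace each $y_i$ by $1/a_i$. This lowers the sum by at least $1$, unless every $y_i$ already equals $1/a_i$. In the resulting sum, interchanging adjacent orders $a_i<a_{i+1}$ lowers the value by
$$(d_{a_i}-1)(d_{a_{i+1}}-1)(1/a_i-1/a_{i+1}).$$
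With the orders arranged non-increasingly, the sum is the expression defining $w$, with $N_a'$ in place of $N_a$. The computation of 6.1 therefore gives
$$\operatorname{sw}(\sigma)\ge\int_0^{\varsigma'}\nu'(y)\,dy,\qquad \nu'(y)=n\Big/\prod_{a>1/y}N_a'.\tag{6.2.1}$$
If some $y_i\ne1/a_i$, we may add $M'$ on the right.

By (3.3.3), $\ell(a)$ is odd exactly when $a\in U$. Hence $N_a'\le N_a$, $\nu'\ge\nu$ and $M'\ge M$. Our supposition now forces $1/b<\varsigma'<\varsigma$. By the definition of $\varsigma$, the number $\varsigma'$ is not an integer and $\varsigma-\varsigma'<1$. Therefore
$$\operatorname{sw}(\sigma)<S<M+\int_0^{\varsigma'}\nu(y)\,dy.\tag{6.2.2}$$
In particular, $y_i=1/a_i$ for every $i$.

Suppose that $\ell(a)\ge2$ for some $a$. Then $V$ has two distinct jumps with denominator $a$, so $\varsigma'>2/a$. Also $N_a\ge d_aN_a'$. On the interval $(1/a,2/a)$, we get $\nu'-\nu\ge(d_a-1)M\ge aM$. This contradicts (6.2.1) and (6.2.2). So $\tau$ has type $\mathbf q$ and $N_a'=N_a$ for all $a$. As its slope is not an integer, $\tau$ is primitive.

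If $b=1$, there is a step of order $1$, so $p\in\mathfrak p_K^2$. Since $1<\varsigma'<2$, we can transfer $\tau$ to characteristic $p$. By 4.2 and 4.3, $\varsigma'$ is the degree of a $U$-datum, which is admissible because $\varsigma'>1$. This contradicts $\varsigma'<\varsigma$.

Let $b\ne1$, so that $\varsigma'<1$ and the characteristic is $p$. We claim that $\Sigma_0=\Sigma^{t/t'}$ normalizes every $\mathcal P_{K_i}$. This is clear for $i=0$. If it holds for $i$, then $\Sigma_0$ acts on $K_i$ as a cyclic group of order $t'$. We can write $K_i=k((1/u))$ so that the action is by $u\mapsto\zeta u$, $\zeta\in\mu_{t'}$.

Let the next step have order $a$. The non-trivial characters of $\mathcal P_{K_i}/\mathcal P_{K_{i+1}}$ have slope $1/a$ and are defined over $K_i(u^{1/a})$. The character group is thus a $\mu_a$-stable subgroup of $ku^{1/a}$, that is, an $\mathbb F_{d_a}$-subspace. The group $\Sigma_0$ multiplies $u^{1/a}$ by elements of $\mu_{at'}$, and $\mu_{at'}\subset\mathbb F_{d_a}$ by the definition of $t'$. So $\Sigma_0$ preserves this subspace, and the claim follows.

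Choose such a coordinate on $K$. By 4.2 and 4.3, $\tau$ belongs to a datum $\Delta$ of degree $\varsigma'$. This datum is not admissible, so there is $\zeta\ne1$ in $\mu_{t'}$ with $\zeta^{\operatorname{per}\Delta}=1$. By 4.2 Lemma 2, $\tau^\zeta$ is a twist of $\tau$. The twisting character has slope less than $1$, so is tame.

An element of $\Sigma_0\smallsetminus\Sigma^t$ therefore fixes $\tau|\mathcal P_K$. It also fixes the induced representation $\sigma_0|\mathcal P_F$, whose stabilizer is $\Sigma^t\mathcal P_F$. This contradiction proves the proposition. ∎

**6.3.** We attain the bound when $F$ has characteristic $p$.

First we construct, over $K=k((1/u))$, a totally wild representation $\tau$ of type $\mathbf q$ and slope $\varsigma$, such that
$$\operatorname{Sym}_u(\tau)\cap\mu_{t'}=1.\tag{6.3.1}$$
If $\varsigma$ is not an integer, take $\tau_\Delta$ for an admissible datum of degree $\varsigma$. Otherwise, twist $\tau_{\Delta_0}$ by a character of slope $\varsigma$. When $\varsigma<1$, condition (6.3.1) follows from admissibility and 4.2 Lemma 2.

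When $\varsigma\ge1$, twist further by $\mathcal L(cu)$, $c\in k$. This preserves the slope for all but at most one $c$. If $\zeta\ne1$ is a symmetry for two values $c$ and $c'$, then twisting by $\mathcal L((\zeta-1)(c-c')u)$ fixes $\tau|\mathcal P_K$. By 2.2, all but finitely many $c$ give (6.3.1).

Now apply 5.1 Proposition repeatedly. Take the integers $a$ in increasing order, using each $\log_{d_a}N_a$ times. The slope hypothesis holds at the start because $\varsigma>1/b$, and it persists by 3.1 Lemma 2.

We reach a field $T=k((1/u_0))$ and a totally wild representation $\sigma_0=\operatorname{Ind}_{K/T}\tau$ of type $\mathbf n$. By construction $w_{K/T}=w$, so $\operatorname{sw}(\sigma_0)=S$. By 5.1 Proposition (3) and (6.3.1), the group $\operatorname{Sym}_{u_0}(\sigma_0)$ is trivial. Identify $F$ with $k((u_0^{-t}))$. Then $\operatorname{Ind}_{T/F}\sigma_0$ is irreducible, with invariants $(t,\mathbf n)$ and Swan exponent $S$.

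**6.4.** Let $F$ have characteristic zero. If $S<tn$, the representation of 6.3 has slope less than $1$ and transfers to $F$. Assume $S\ge tn$. By 6.1, $t=1$.

If $b\ne1$, formula (6.1.1) forces $\varsigma=1$ and $N_a=1$ for all $a$. Then $A=U$. This set is empty, since otherwise $\Delta_0$ would give $\varsigma\le1/2$. A character of Swan exponent $1$ meets the requirements.

Let $b=1$. If $N_a>1$ for some $a>1$, then $\nu\le n/3$ on $(1/2,1]$ and $\nu\le n/6$ on $(1,2]$. This would give $S\le5n/6$. Hence $N_a=1$ for $a>1$, and $w=n_1-1$. Local class field theory provides an abelian extension $K/F$ of degree $n_1$ with the single jump $1$. It is a tower of steps of order $1$, and $w_{K/F}=w$.

*Suppose $\varsigma<2$.* Take a datum $\Delta$ of degree $\varsigma>1$. Identify $\operatorname{Tr}_2K$ with $\operatorname{Tr}_2k((1/u))$ by a prime element $\varpi$. The group $\operatorname{Gal}(K/F)$ acts faithfully on it by substitutions $\varpi\mapsto\varpi(1+h\varpi)$. These agree with the translations $u\mapsto u-h$.

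By 2.4 Corollary, only finitely many translations fix $\tau_\Delta$ up to $\sim$. After replacing $\tau_\Delta$ by a suitable $\tau_\Delta^\zeta$, none of the non-trivial translations coming from $\operatorname{Gal}(K/F)$ does so. Transfer this representation to $K$ and induce to $F$. By the functoriality in 2.3 and Mackey's criterion, the result is totally wild. It has type $\mathbf n$ and Swan exponent $M(w+\varsigma)$.

*Suppose $\varsigma=2$.* Induce to $F$ a character of $\mathcal I_K$ of Swan exponent $2$. The result $\pi$ is irreducible by 2.4 Lemma, and totally wild since its dimension is a power of $p$. Its slope is $1+1/n_1$. Transfer $\tau_{\Delta_0}$ to $F$. By 3.4 Corollary, $\pi\otimes\tau_{\Delta_0}$ is totally wild. It has type $\mathbf n$ and Swan exponent $M(n_1+1)=S$.

The Least Conductor Theorem is proved. ∎

**6.5.** We prove the corollary of 1.2. First,
$$m(R(\mathbf q))\le M\varsigma,\tag{6.5.1}$$
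with equality exactly when $b\ne1$ and (b) holds. There are three cases.

- If $U=\emptyset$, the left side is $1$. The right side is $1$ for $b\ne1$ and $2$ for $b=1$.
- If $U$ contains some $a>b$, bound the corresponding factor of $R(\mathbf q)$ by $\frac{q_a+1}{a}\boldsymbol\rho_a$. Since $q_a\ge a-1$,
$$m(R(\mathbf q))\le\frac{q_a+1}{a}\cdot\frac M{q_a}\le\frac M{a-1}\le\frac Mb<M\varsigma.$$
- If $U=\{b\}$, the left side is $(q_b+1)/b$. By (4.1.1), $M\deg\Delta\ge(q_b+1)/b$ for every datum, with equality exactly when $J=\{1/b\}$. Such a datum has degree less than $1$ and $\operatorname{per}\Delta=(q_b+1)/b$.

The first and third cases also give (1.2.2).

To obtain $R(\mathbf n)$ from $R(\mathbf q)$, multiply by the factors $1+\frac{N_a-1}{a}\boldsymbol\rho_a$, in increasing order of $a$. Let $R'$ be the product reached before the factor $a$. A character occurs in $\boldsymbol\rho_a\otimes R'$ at most
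$$\dim R'=M\prod_{a'<a}N_{a'}$$
times. Equality means that $\Sigma^a$ acts on $R'$ by the restriction of that character. Summing these bounds,
$$m(R(\mathbf n))\le m(R(\mathbf q))+Mw\le S.$$

Suppose equality holds throughout. Then $b\ne1$ and (b) holds. Each $a\in A\smallsetminus\{b\}$ has $N_a>1$, so $\Sigma^a$ acts by scalars on the corresponding $R'$. By (3.3.1), every smaller element of $A$ divides $a$. This is (a).

Conversely, assume (a) and (b). For each $a\in A$, the group $\Sigma^a$ acts trivially on the corresponding $R'$. Any character of maximal multiplicity in $R(\mathbf q)$ then achieves equality at every stage. ∎

**6.6.** We finish with a further evaluation of $\varsigma$ and two examples.

**Proposition.** *Let $\mathcal E$ be the set of numbers $x+y/p^r$, $r\ge1$, where $x,y\in\mathcal X$ have a common denominator $a\in U$ in lowest terms, and*
$$p^rx+y\in\mathbb Z,\qquad x+y/p^r\ge(1+1/q_a)\max(x,y).$$
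*If $b\notin U$ and $t'=1$, then $\varsigma$ is the least element of $\mathbb Z\cup\mathcal E$ greater than $1/b$.*

*Proof.* All data are admissible. If $x=i/a<1/b$ with $a\in U$, then
$$(1+1/q_a)x\le i/(a-1)\le1/b.\tag{6.6.1}$$
Let $\deg\Delta>1/b$. If $x_\infty>1/b$, the lower bound in (4.1.1) is an element of $\mathcal E$ greater than $1/b$. Otherwise $x_\infty<1/b$, and (6.6.1) shows that $\deg\Delta\in\mathcal E$.

Conversely, let $\gamma=x+y/p^r\in\mathcal E$ exceed $1/b$. Take a datum with
$$J=\{x,y\}\cup\{1/a':a'\in U,\ a'\ne a\}.$$
By (6.6.1), the elements $1/a'$ contribute exponents at most $1/b$. If $x=y$, then $p^r=q_a$ and the degree is $\gamma$. If $x\ne y$, then $p^r<q_a$. Since $d_a=q_a^2$, every other term formed from $x$ and $y$ involves a power $p^{r'}\ge q_a$. Its exponent is at most $(1+1/q_a)\max(x,y)\le\gamma$ and has a different $p$-adic valuation from $\gamma$. Again the degree is $\gamma$. ∎

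*Example 1.* Let $p=2$, let $q>1$ be a power of $4$, and take $t=1$ and $n_{q-1}=n_{q+1}=q$, all other entries being $1$. Then
$$R(\mathbf n)=(\boldsymbol\rho_{q-1}+1)(\boldsymbol\rho_{q+1}-1),$$
so $m=2$. Here $M=q$ and $w=1$. The two least elements of $\mathcal X$ with denominator $q+1$ have numerators $1$ and $3$, so (4.1.1) gives $\varsigma=3/q$. The least Swan exponent is $q+3$, while (1.1.1) gives only $\operatorname{sw}(\sigma)\ge2$.

*Example 2.* For $p=2$, there are eight types in dimension $8$. Their values follow from (1.2.2) and (4.1.1).

| Entries $n_a>1$ | $m(\sigma)$ | Least $\operatorname{sw}(\sigma)$ |
|---|---|---|
| $n_9=8$ | 1 | 1 |
| $n_7=8$ | 2 | 2 |
| $n_3=8$ | 3 | 3 |
| $n_3=2,\ n_5=4$ | 1 | 4 |
| $n_1=2,\ n_3=4$ | 4 | 5 |
| $n_1=8$ | 8 | 9 |
| $n_1=4,\ n_3=2$ | 4 | 10 |
| $n_1=2,\ n_5=4$ | 2 | 11 |
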